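\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\chG}{\chi_{\rm Gauss}}
\newcommand{\chT}{\chi_{\rm top}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Semiclassical Tunneling Wave Functions in One Dimension\\
for All Times and without Energy Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exponentially small wave that is transmitted when a semiclassical wave packet hits a one-dimensional barrier. The potential need only be $C^3$ and may have long range. For a single bump, no energy cutoff is needed. If transmission is dominated by an energy below the top of the barrier, the wave is Gaussian, up to an explicit phase in the long range case. The relative $L^2$ error is $O(\hbar^{1/2})$, uniformly for all times, and this rate is optimal. We locate the exact point beyond which this description holds. It lies strictly to the right of the classical exit point. If transmission is dominated by the top of the barrier, the wave has an explicit non-Gaussian profile. For incoming Hagedorn wave packets, one of these two alternatives holds for almost every momentum.
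\end{abstract}

\section{Introduction}

This paper concerns the small part of a wave packet that crosses a potential barrier when the packet evolves according to
\begin{equation}\label{tdse}
i\hbar\,\partial_t\Psi=-\tfrac12\hbar^2\,\partial_x^2\Psi+V(x)\,\Psi,\qquad x\in\R,
\end{equation}
and $\hbar$ is small. Gradinaru, Hagedorn and Joye \cite{GHJ} proved that this part is Gaussian to leading order. They assume that $V$ is analytic and decays quickly, that the packet is cut off to an energy window below the top of the barrier, and that it is observed late enough and far enough to the right. Their result supports the numerical algorithm of \cite{GHJ2}. We determine how far these restrictions can be lifted, what the true size of the error is, and what replaces the Gaussian when it fails.

\subsection{A Qualitative Outline of the Results}

The precise statements need some preparation, so we first describe an example. Let $V$ be a single $C^3$ bump of height $V_0=V(0)$, with $V''(0)=-\omega^2<0$. A packet comes in from the left. Its energy amplitude has size $e^{-G(E)/\hbar}$ and peaks at some $E_0<V_0$. The barrier multiplies this amplitude by roughly $e^{-K(E)/(2\hbar)}$, where $K$ is the usual barrier integral and $K=0$ above $V_0$. So the transmitted wave is governed by the energy $E^*$ that minimizes $\alpha=G+K/2$. When the minimum is unique and non-degenerate, we prove the following.

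\begin{enumerate}
\item[\bf 1.] If $E^*<V_0$, one Gaussian formula describes the transmitted wave for all $t\in\R$, with relative error $O(\hbar^{1/2})$. In general no Gaussian does better.
\item[\bf 2.] For long range potentials the modulus is still Gaussian for all times, but the phase needs an explicit correction. The correction cannot be omitted for a Coulomb tail.
\item[\bf 3.] The formula holds on the half-line $x>X$ if $X>x_*$, and it fails if $X<x_*$. The point $x_*$ lies strictly between the classical exit points for the energies $E^*$ and $E_0$. The dominant energy jumps at $x_*$.
\item[\bf 4.] If $E^*=V_0$, the transmitted wave is not Gaussian. Its density is a Gumbel distribution in the classical travel time, delayed by $\omega^{-1}\log(1/\hbar)$. This happens for every Gaussian packet of given width whose energy is close enough to $V_0$.
\end{enumerate}

The idea behind item 1 is that probability can enter the half-line $x>X$ only through its endpoint. Plancherel's theorem in time expresses the flux through $X$ in terms of the stationary solutions at $X$. Thus an estimate at one point gives an $L^2$ estimate for all times, and WKB remainders never have to be differentiated in the energy.

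Item 3 reflects a competition. At the exit point for $E^*$, the components with energy $E^*-\eps$ are still under the barrier. They lose an amount of order $\eps^2$ in the exponent because they are not optimal, but they gain an amount of order $\eps^{3/2}$ because they have not finished decaying. So they hide the tunneled wave until it has moved further out. Item 4 arises because $\alpha$ has a corner at $V_0$, where its slope jumps by $\pi/\omega$, and a corner can be the minimum for a whole range of incoming packets.

All statements and proofs are in Section 2. Items 1 and 2 are Theorem \ref{gauss} and Proposition \ref{sharp}. Item 3 is Theorem \ref{emerge}. Item 4 is Theorem \ref{top} and Corollary \ref{dich}.

\section{A Precise Formulation of the Problem}

We write $\jb x=(1+x^2)^{1/2}$ and make two hypotheses.
\begin{enumerate}
\item[\bf i)] $V\in C^3(\R)$ is real and has finite limits $V_\pm$ at $\pm\infty$. Moreover, $V''\in L^1(\R)$ and $|V'(x)|\le C\jb x^{-1}$.
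\end{enumerate}
Call an energy $E$ \emph{regular} if $E>\max V_\pm$ and $V-E$ has exactly two zeros $x_0(E)<x_1(E)$, both simple. The packet will have its energy in a set $\Delta$.
\begin{enumerate}
\item[\bf ii)] One of the following holds.
\begin{enumerate}
\item[\bf (W)] $\Delta=[E_1,E_2]$ is a window of regular energies. We then choose the origin so that $x_0(E_2)<0<x_1(E_2)$.
\item[\bf (B)] $V$ is a single bump: $xV'(x)<0$ for $x\ne0$, and $V''(0)=-\omega^2<0$. Here $\Delta=(V_-,\infty)$, so there is no cutoff. We put $V_0=V(0)$, and $x_1(E)=0$ for $E\ge V_0$.
\end{enumerate}
\end{enumerate}

The setting of \cite{GHJ} is case (W), with $V$ analytic in a strip and $V-V_\pm=O(|x|^{-2-\nu})$ there. The relative error in that paper is $O(\hbar^\delta)$ for an unspecified $\delta>0$. Its Theorem 2.4 treats $\nu>1/2$ and times $t>T_\hbar$. Its Theorem 2.5 and Corollary 2.6 reach moderate times when $\nu>21/2$. The emergence of the wave from the barrier is left open. We take the form of the incoming packet, the function $\alpha$ and the Gaussian formula from \cite{GHJ}, which builds on \cite{HJ,JM} and on the study of reflection above a barrier in \cite{BJT}.

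The stationary asymptotics that we use are classical. See \cite{Olver,CSST,Yafaev} for non-analytic potentials and \cite{Ramond} for the top of an analytic barrier. The use of Plancherel's theorem in time comes from Kato's theory of smooth operators \cite{Kato}. Transmission dominated by the top of the barrier, with its logarithmic delay and universal distribution of transition times, was found by Levkov and Panin \cite{LP} using formal complex trajectories. Theorem \ref{top} proves this at the level of the wave function.

Throughout, $\hbar$ is small, $C$ and $c$ are positive constants independent of $\hbar$ and $t$, and $a\asymp b$ means $cb\le a\le Cb$. The norm of $L^2(X,\infty)$ is $\|\cdot\|_X$, and $\vec u=(u,\hbar\,\partial_xu)$.

\subsection{Superpositions of Generalized Eigenfunctions}

Let $p(x,E)=\sqrt{2(E-V(x))}$, with $p=i|p|$ and $p^{-1/2}=e^{-i\pi/4}|p|^{-1/2}$ where $V>E$. The stationary equation is
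\begin{equation}\label{stat}
\hbar^2\,\partial_x^2u+p^2\,u=0 .
\end{equation}
To the left of the turning points, fix a real function $S_-(x,E)$ that is smooth in $E$ and satisfies $\partial_xS_-=p$. If $V-V_-$ is integrable at $-\infty$, the usual choice is $kx+\int_{-\infty}^x(p-k)\,dy$ with $k=p(-\infty,E)$. In general one patches primitives of $p$ with a partition of unity in $E$.

For $E\in\Delta$, $E\ne V_+$, let $\psi(x,E)$ be the solution of (\ref{stat}) with
$$
\psi=p^{-1/2}\left(e^{iS_-/\hbar}+\mathcal R(E)\,e^{-iS_-/\hbar}\right)+o(1)\qquad\text{as }x\to-\infty
$$
that decays at $+\infty$ if $E<V_+$, and is outgoing if $E>V_+$. Outgoing means that
\begin{equation}\label{defT}
\psi=T(E)\,f,\qquad f(x,E)=p^{-1/2}\,e^{i\int_b^xp\,dy/\hbar}+o(1)\quad\text{as }x\to+\infty,
\end{equation}
where $b$ is a point with $p>0$ on $[b,\infty)$. Existence follows from Lemma \ref{LG} below and the constancy of the flux $\Im(\bar\psi\,\hbar\,\partial_x\psi)$, which also gives $|\mathcal R|^2+|T|^2=1$.

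We study the solution of (\ref{tdse}) given by
\begin{equation}\label{packet}
\Psi(x,t)=\int_\Delta Q(E)\,e^{-itE/\hbar}\,\psi(x,E)\,dE,\qquad
Q(E)=e^{-(G(E)+iJ(E))/\hbar}\,P(E,\hbar),
\end{equation}
under the following conditions.
\begin{enumerate}
\item[\bf (C1)] $G\ge0$ is continuous on $\Delta$ and $C^3$ in its interior. It vanishes at a regular energy $E_0$ in the interior. In case (B), $G(E)\ge cE$ for large $E$.
\item[\bf (C2)] $J$ is real and $C^3$ in the interior of $\Delta$.
\item[\bf (C3)] $P$ is $C^1$ in $E$. Uniformly in $\hbar$, $P$ and $\partial_EP$ are bounded on compact subsets of the interior of $\Delta$, and $\int_\Delta|P|^2\jb E^{-n}dE\le C$ for some $n$.
\end{enumerate}

For $x>0$ and $E\in\Delta$ with $E>\max V_\pm$, put
$$
D(x,E)=\int_{-\infty}^x\Im p(y,E)\,dy,\qquad K(E)=2D(\infty,E),
$$
$$
\alpha_x(E)=G(E)+D(x,E),\qquad \alpha(E)=G(E)+K(E)/2 .
$$
Let $\beta(x)$ and $\alpha^*$ be the minima of $\alpha_x$ and $\alpha$, and let $\cM(x)$ and $\cM$ be the sets of minimizers. Since $D$ decreases strictly with $E$ on the regular energies, these are compact subsets of $[E_0,\infty)$. The function $\beta$ is continuous and non-decreasing, and it equals $\alpha^*$ for $x\ge x_1(E_0)$. We define the \emph{emergence point}
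$$
x_*=\inf\{x>0:\ \beta(x)=\alpha^*\}.
$$
It has the property that
\begin{equation}\label{xstar}
\cM(X)=\cM\quad\text{for }X>x_*,\qquad\text{and}\qquad x_1(E)\le x_*\quad\text{for }E\in\cM .
\end{equation}
Indeed, let $x_*<X'<X$ and $E\in\cM(X)$. Then $\alpha^*\le\alpha_{X'}(E)\le\alpha_X(E)=\alpha^*$. This forces $x_1(E)\le X'$, and so $\alpha(E)=\alpha^*$. The inclusion $\cM\subset\cM(X)$ follows from $\alpha_X\le\alpha$.

For regular $E$, define $\rho(E)$ by $S_-=-\rho+\int_{x_0(E)}^xp\,dy$, and for $x>0$ put
$$
S(x,t,E)=-\int_{x_1(E)}^x\Re p(y,E)\,dy+\rho(E)+J(E)+Et .
$$
The functions $K$ and $\rho$ are $C^3$, and so are $\alpha_x$ and $S$ as functions of $E$ when $x\ne x_1(E)$. To see this, fix $y_*$ near a turning point $x_j(E)$. Let $v_*=V(y_*)$, and let $h\in C^3$ be the local inverse of $V$. An integration by parts gives
$$
\Big|\int_{y_*}^{x_j(E)}|p|\,dy\Big|=\sqrt{\frac{|E-v_*|}2}\int_0^1\frac{|h(v_*+s(E-v_*))-y_*|}{\sqrt{1-s}}\,ds,
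$$
which is $C^3$ in $E$. Primes on $G$, $J$, $K$, $\rho$, $\alpha$, $\alpha_x$ and $S$ denote derivatives in $E$.

\subsection{Real WKB Analysis}

We begin with two standard tools.

\begin{lem}\label{LG}
On an interval where $p>0$, let $w_\pm=p^{-1/2}e^{\pm i\int_b^xp\,dy/\hbar}$. Write a solution of (\ref{stat}) as $\vec u=c_+\vec w_++c_-\vec w_-$. Then
$$
|\partial_xc_+|+|\partial_xc_-|\le C\hbar\,m\,(|c_+|+|c_-|),\qquad m=|V''|\,p^{-3}+|V'|^2p^{-5},
$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
The functions $w_\pm$ have Wronskian $2i/\hbar$ and satisfy $\hbar^2w''+p^2w=\hbar^2p^{1/2}(p^{-1/2})''w$. Variation of constants gives $\partial_xc_\pm=\pm\frac{i\hbar}2\,p^{1/2}(p^{-1/2})''\,w_\mp u$.
\end{proof}

By hypothesis i), $m$ is integrable on any half-line where $p\ge c$. There $c_\pm$ have limits at infinity and change only by a relative amount $O(\hbar)$.

The next lemma is \cite[Chapter 11, Theorem 3.1]{Olver}, combined with the asymptotics of the Airy functions. That theorem requires $(V-E)/(x-x_j)$ to be $C^2$ and non-zero, and its explicit error bounds give the uniformity.

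\begin{lem}\label{airy}
Suppose $V-E$ has a single zero $x_j$ in a compact interval, and that it is simple and interior. Put $d=|\int_{x_j}^x|p|\,dy|/\hbar$. There are real solutions $A_j$, $B_j$ of (\ref{stat}) such that, outside any fixed neighborhood of $x_j$,
\begin{align*}
A_j&=|p|^{-1/2}e^{-d}(1+O(\hbar)),& B_j&=|p|^{-1/2}e^{d}(1+O(\hbar))&&\text{where }V>E,\\
A_j&=2p^{-1/2}\cos(d-\tfrac\pi4)+O(\hbar),& B_j&=p^{-1/2}\cos(d+\tfrac\pi4)+O(\hbar)&&\text{where }V<E.
\end{align*}
One may apply $\hbar\,\partial_x$ to these formulas, with errors of the same size. On the whole interval, $|\vec A_j|\le C\hbar^{-1/6}e^{-d_+}$ and $|\vec B_j|\le C\hbar^{-1/6}e^{d_+}$, where $d_+=d$ if $V>E$ and $d_+=0$ otherwise. The estimates are uniform when $V-E$ ranges over a $C^3$-compact family of such functions.
\end{lem}

\begin{lem}\label{reg}
Uniformly for $E$ in a compact set of regular energies and $x$ in a compact subset of $(0,\infty)$,
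\begin{gather}
T(E)=\exp\Big\{-\Big(\tfrac12K(E)+i\rho(E)-i\int_{x_1(E)}^bp\,dy\Big)\Big/\hbar\Big\}\,(1+O(\hbar)),\label{Treg}\\
|\vec\psi(x,E)|\le C\hbar^{-1/6}e^{-D(x,E)/\hbar}.\label{psibound}
\end{gather}
If also $|x-x_1(E)|\ge c$, then
\begin{equation}\label{psireg}
Q(E)\,e^{-itE/\hbar}\,\psi(x,E)=P(E,\hbar)\,p^{-1/2}\,e^{-(\alpha_x(E)+iS(x,t,E))/\hbar}\,(1+O(\hbar)).
\end{equation}
In case (B), $|T(E)|\le Ce^{-K(E)/(2\hbar)}$ uniformly for all $E\ge E_0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{airy} on $[-Y,0]$ and $[0,Y]$ with $Y$ large, and Lemma \ref{LG} for $|x|\ge Y$. Let $f_1=e^{i\int_{x_1}^bp\,dy/\hbar}f$. Comparing Cauchy data at $Y$ gives
$$
f_1=e^{-i\pi/4}\left[(1+O(\hbar))\,B_1+(i/2+O(\hbar))\,A_1\right].
$$
Comparing them at $0$ then gives
$$
f_1=e^{-i\pi/4}\,e^{K/(2\hbar)}\left[(1+O(\hbar))\,A_0+O(e^{-c/\hbar})\,B_0\right].
$$
At $-Y$, the coefficient of $p^{-1/2}e^{i\int_{x_0}^xp\,dy/\hbar}$ in $A_0$ is $e^{i\pi/4}+O(\hbar)$. Hence $\psi=e^{-(K/2+i\rho)/\hbar}(1+O(\hbar))f_1$. This and the first formula for $f_1$ give (\ref{Treg})--(\ref{psireg}).

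For the last claim, only $E=V_0-\eps^2$ with small $\eps>0$ remains, since $|T|\le1$. The substitution $x=\eps y$ gives (\ref{stat}) with potential $\eps^{-2}(V(\eps y)-V_0)$, energy $-1$, and semiclassical parameter $\hbar/\eps^2$. As $\eps\to0$, these potentials converge to $-\omega^2y^2/2$ in $C^3$ on compact sets. For $|x|\ge3\eps/\omega$ we have $p\ge c\min(|x|,1)$, so the integral of $\hbar m$ over this set is $O(\hbar/\eps^2)$. The argument above therefore gives $|T|=e^{-K/(2\hbar)}(1+O(\hbar/\eps^2))$ when $\hbar/\eps^2$ is small. Otherwise $K/\hbar$ is bounded, and we use $|T|\le1$.
\end{proof}

The WKB method is not uniform near the thresholds $V_\pm$. To remove the lower cutoff we use Sonin's monotone function instead.

\begin{lem}\label{low}
In case (B), fix $X>0$ and regular energies $E'<E''$. Then, for $V_-<E\le E'$ and $E\ne V_+$,
$$
|\vec\psi(X,E)|\le C\hbar^{-1/2}e^{-D(X,E'')/\hbar}.
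$$
\end{lem}

\begin{proof}
In this proof, primes on functions denote derivatives in $x$. Let $r=|\psi|$ and $W=|\hbar\psi'|^2+2(E-V)r^2$. Then $W'=-2V'r^2$. Put $k_\pm=\sqrt{2\max(E-V_\pm,0)}$, and let $\xi_0<0$ be the left turning point. The function $\psi$ has no zeros on $[\xi_0,\infty)$, because either its flux is positive or it decays in a forbidden half-line.

On the left, $W$ decreases from $W(-\infty)=2k_-(1+|\mathcal R|^2)$. Hence $|\hbar r'(\xi_0)|^2\le W(\xi_0)\le4k_-$.

On the right, $W(+\infty)=2k_+\Im(\bar\psi\,\hbar\psi')\le2k_+r|\hbar\psi'|$ at every point. So for $x\ge0$,
$$
2\int_x^\infty|V'|\,r^2\,dy=W(+\infty)-W(x)\le\left(k_+^2+2(V(x)-E)\right)r(x)^2\le C\,r(x)^2 .
$$
Rescaling (\ref{stat}) to a unit interval shows that $|\vec\psi(y)|^2\le C\hbar^{-1}\int_y^{y+\hbar}r^2$. Therefore
\begin{equation}\label{nogrowth}
|\vec\psi(y)|\le C\hbar^{-1/2}\,r(x)\qquad\text{for }0\le x\le y,
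\end{equation}
uniformly for $y$ in a compact subset of $(0,\infty)$.

Let $y_0=x_0(E'')$ and $y_1=\min(X,x_1(E''))$. For some fixed $\eps>0$, the function $\kappa=|p(\cdot,E)|$ is at least $c$ on $[y_0,y_1+\eps]$. On $[\xi_0,y_1+\eps]$ we have $V\ge E$, and so $\hbar^2r''\ge\kappa^2r$. If $r'(y_1)\ge0$, then $r(y_1+\eps)\ge r(y_1)\cosh(c\eps/\hbar)$, which contradicts (\ref{nogrowth}). So, by convexity, $-C\le\hbar r'<0$ on $[\xi_0,y_1]$. It follows that
$$
r(y_0)\int_{x_0(E')}^{y_0}\kappa^2\,dy\le\int_{\xi_0}^{y_0}\hbar^2r''\,dy\le C\hbar .
$$
The integral on the left is at least $c$. Thus $v=\kappa r-\hbar r'$ satisfies $v(y_0)\le C$. On $[y_0,y_1]$ we have $v\ge\kappa r$ and
$$
\hbar v'\le\hbar\kappa'r-\kappa v\le(C\hbar-\kappa)\,v .
$$
Hence $r(y_1)\le C\exp(-\int_{y_0}^{y_1}\kappa\,dy/\hbar)\le Ce^{-D(X,E'')/\hbar}$. Now apply (\ref{nogrowth}) with $x=y_1$ and $y=X$.
\end{proof}

\begin{lem}\label{loc}
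Let $X>0$, and let $U$ be a neighborhood of $\cM(X)$ in $\Delta$. Then
$$
\int_\Delta\jb E^2|Q|^2|\vec\psi(X,E)|^2dE\le C\hbar^{-1/3}e^{-2\beta(X)/\hbar}.
$$
The same integral over $\Delta\setminus U$ is at most $Ce^{-2(\beta(X)+c)/\hbar}$.
\end{lem}

\begin{proof}
In case (W), use (\ref{psibound}) and (C3). In case (B), choose regular energies $E'<E''<E_0$. Since $D(X,E'')>D(X,E_0)\ge\beta(X)$, Lemma \ref{low} disposes of $E\le E'$. For $E\ge\max(E_0,(V(X)+V_0)/2)$, Lemmas \ref{LG} and \ref{reg} give
$$
|\vec\psi(X,E)|\le C\jb E^{1/4}|T|\le C\jb E^{1/4}e^{-D(X,E)/\hbar}.
$$
The energies in between are covered by (\ref{psibound}). Finally, $\alpha_X\ge\beta(X)+c$ on $[E',\infty)\setminus U$, and $\alpha_X(E)\ge cE$ for large $E$.
\end{proof}

In particular, the integral (\ref{packet}) converges absolutely.

\subsection{Estimates that are Uniform in Time}

\begin{lem}\label{flux}
Let $u(x,t)=\int_\Delta g(E)e^{-itE/\hbar}\psi(x,E)\,dE$ converge absolutely for $x\ge X$. Then
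$$
\sup_{t\in\R}\|u(\cdot,t)\|_X^2\le\pi\hbar\int_\Delta|g(E)|^2\,|\vec\psi(X,E)|^2\,dE .
$$
\end{lem}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $g\in L^2$ has compact support away from $V_\pm$. The current $j=\Im(\bar u\,\hbar\,\partial_xu)$ satisfies $\partial_t|u|^2=-\partial_xj$. By the Riemann--Lebesgue lemma, $u\to0$ boundedly on $[X,Y]$ as $t\to-\infty$. Hence
$$
\int_X^Y|u(x,t)|^2dx=\int_{-\infty}^tj(X,s)\,ds-\int_{-\infty}^tj(Y,s)\,ds .
$$
Plancherel's theorem gives $\int|\vec u(x,s)|^2ds=2\pi\hbar\int|g|^2|\vec\psi(x,E)|^2dE$. Since $|j|\le|\vec u|^2/2$, the first term obeys the stated bound.

It remains to show that the second term tends to $0$ as $Y\to\infty$, with $\hbar$ and $t$ fixed. The norm of $\partial_xu(Y,\cdot)$ in $L^2(\R)$ stays bounded, so it suffices to show that $u(Y,\cdot)\to0$ in $L^2(-\infty,t)$. By Plancherel's theorem again, the energies below $V_+$ contribute $o(1)$. For the others we may replace $g\psi(Y,E)$ by $g_1(E)e^{i\int_b^Yp\,dy/\hbar}$ with $g_1\in L^2$, and then assume by density that $g_1\in C_c^\infty$. For $s\le t$ and large $Y$, the phase $\int_b^Yp\,dy-sE$ has first $E$-derivative at least $c(Y+|s|)$ and second derivative $O(Y)$. One integration by parts bounds the integral by $C/(Y+|s|)$, which suffices.
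\end{proof}

\begin{lem}\label{bessel}
Let $U\subset\Delta$ be a compact interval with $p\ge c$ on $[b,\infty)\times U$, and let $X\ge b$. For $g\in L^2(U)$,
$$
\Big\|\int_Ug\,w_+\,dE\Big\|_X\le C\hbar^{1/2}\|g\|_2,\qquad
\Big\|\int_Ug\,(f-w_+)\,dE\Big\|_X\le C\hbar^{3/2}\|g\|_2 .
$$
\end{lem}

\begin{proof}
Since $|\vec f(X,E)|\le C$, Lemma \ref{flux} gives the first bound with $f$ in place of $w_+$. By conjugation it also holds with $\bar f$. Lemma \ref{LG} expresses $(f,\bar f)$ in terms of $(w_+,w_-)$ by a matrix that tends to the identity as $x\to\infty$. Inverting this matrix, we get
$$
w_+-f=d_1f+d_2\bar f,\qquad d_i(\infty,E)=0,\qquad|\partial_xd_i|\le C\hbar\,(|V''|+|V'|^2).
$$
Write $d_1(x,E)=-\int_x^\infty\partial_yd_1(y,E)\,dy$. By Minkowski's inequality,
$$
\Big\|\int_Ug\,d_1f\,dE\Big\|_X\le\int_X^\infty\Big\|\int_Ug(E)\,\partial_yd_1(y,E)\,f(\cdot,E)\,dE\Big\|_Xdy\le C\hbar^{3/2}\|g\|_2 .
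$$
The term with $d_2$ is treated in the same way. This proves the second bound, and with it the first.
\end{proof}

From now on, given $X>x_*$, we fix $b\in(x_*,X)$. By (\ref{xstar}) we can choose a compact interval $U$, a neighborhood of $\cM$ in $\Delta$, with $p\ge c$ on $[b,\infty)\times U$. Apply Lemmas \ref{loc} and \ref{flux} outside $U$, and Lemma \ref{bessel} inside $U$. This gives the following reduction, which needs no assumption on $\cM$.

\begin{prop}\label{reduce}
For $X>x_*$ and every $g\in L^2(U)$,
\begin{multline*}
\sup_{t\in\R}\Big\|\Psi(\cdot,t)-\int_Ug\,e^{-itE/\hbar}\,w_+\,dE\Big\|_X\\
\le C\hbar^{1/2}\|QT-g\|_{L^2(U)}+C\hbar^{3/2}\|QT\|_{L^2(U)}+Ce^{-(\alpha^*+c)/\hbar}.
\end{multline*}
\end{prop}

\subsection{The Tunneling Wave Function for All Times}

In this subsection and the next we make the assumption
\begin{equation}\label{nondeg}
\cM=\{E^*\},\quad E^*\text{ is regular and interior to }\Delta,\quad\alpha''(E^*)>0 .
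\end{equation}
We take $U$ so small that its points are regular and satisfy $\alpha-\alpha^*\ge\alpha''(E^*)(E-E^*)^2/4$. Put
$$
\theta(E)=J+\rho-\int_{x_1(E)}^bp\,dy,\qquad\tau(x,E)=\int_b^x\frac{dy}p,\qquad L(x,E)=-\partial_E\tau=\int_b^x\frac{dy}{p^3}.
$$
Then $S=\theta-\int_b^xp\,dy+Et$. Let $t_b=-\theta'(E^*)$. For $t>t_b$, the equation $S'(q_t,t,E^*)=0$ reads $\tau(q_t,E^*)=t-t_b$. It defines a classical trajectory $q_t$ of energy $E^*$. Set
$$
p_t=p(q_t,E^*),\qquad L_t=L(q_t,E^*),\qquad\sigma_t=\alpha''(E^*)+iS''(q_t,t,E^*),
$$
\begin{equation}\label{chiG}
\chG(x,t)=P(E^*,\hbar)\,\sqrt{\frac{2\pi\hbar}{p_t\,\sigma_t}}\
\exp\Big\{-\frac{\alpha^*+iS(x,t,E^*)}\hbar-\frac{(x-q_t)^2}{2\hbar\,p_t^2\,\sigma_t}\Big\}.
\end{equation}
For $t\le t_b$, set $\chG=0$. Apart from the normalization of $\psi$, this is the function in \cite[Corollary 2.6]{GHJ}. Once $q_t\ge X+c$, its squared norm is
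$$
\|\chG\|_X^2=2\pi^{3/2}\,\alpha''(E^*)^{-1/2}\,|P(E^*,\hbar)|^2\,\hbar^{3/2}\,e^{-2\alpha^*/\hbar}\,(1+O(\hbar^\infty)).
$$

For long range potentials we need a real phase. If there is an energy $\cE=\cE(x,t)\in U$ with $\tau(x,\cE)=t-t_b$, it is unique, and we put
\begin{equation}\label{Phi}
\Phi(x,t)=\int_b^x\big(p(y,\cE)-p(y,E^*)\big)\,dy-(\cE-E^*)(t-t_b)-\frac{(x-q_t)^2}{2p_t^2L_t}.
\end{equation}
Otherwise we put $\Phi=0$.

\begin{thm}\label{gauss}
Assume i), ii), (C1)--(C3) and (\ref{nondeg}). For every $X>x_*$,
\begin{equation}\label{main}
\sup_{t\in\R}\ \big\|\Psi(\cdot,t)-e^{i\Phi(\cdot,t)/\hbar}\,\chG(\cdot,t)\big\|_X\le C\,\hbar^{5/4}\,e^{-\alpha^*/\hbar}.
\end{equation}
If $V'(x)=O(x^{-2-\mu})$ as $x\to+\infty$ for some $\mu>0$, then (\ref{main}) also holds without the factor $e^{i\Phi/\hbar}$.
\end{thm}

\begin{proof}
\emph{Step 1: Reduction to an explicit integral.}
Translate time so that $t_b=0$. Let $\gamma=\alpha''(E^*)+i\theta''(E^*)$, so that $\sigma_t=\gamma+iL_t$. Write $E=E^*+\sqrt\hbar\,s$ and $R=\hbar^{-1/8}$. Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let
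$$
g=P(E^*,\hbar)\,e^{-(\alpha^*+i\theta(E^*))/\hbar}\,\zeta(s/R)\,e^{-\gamma s^2/2}.
$$
By (\ref{Treg}), $QT=Pe^{-(\alpha+i\theta)/\hbar}(1+O(\hbar))$ on $U$. Taylor's formula gives $|QT-g|\le C\hbar^{1/2}e^{-\alpha^*/\hbar}e^{-cs^2}$. So the right side in Proposition \ref{reduce} is $O(\hbar^{5/4}e^{-\alpha^*/\hbar})$. With $\Theta(E)=\int_b^xp\,dy-Et$, it remains to prove that $\|I-e^{i\Phi/\hbar}I_0\|_X\le C\hbar^{5/4}$, where
\begin{align*}
I&=\sqrt\hbar\int\zeta(s/R)\,p(x,E)^{-1/2}\,e^{-\gamma s^2/2}\,e^{i\Theta(E)/\hbar}\,ds,\\
I_0&=\sqrt{\frac{2\pi\hbar}{p_t\sigma_t}}\ \exp\Big\{\frac{i\Theta(E^*)}\hbar-\frac{(x-q_t)^2}{2\hbar p_t^2\sigma_t}\Big\}\quad\text{for }t>0,
\end{align*}
and $I_0=0$ for $t\le0$. Let $\ell=x-b\ge X-b$. Uniformly for $E\in U$, we have $\tau\asymp L\asymp\ell$ and $|\partial_E^n\tau|\le C_n\ell$. Put
$$
z=\frac{\tau(x,E^*)-t}{\sqrt\hbar\ \ell},
$$
and let $M$ be a large constant.

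\medskip\noindent\emph{Step 2: The region $|z|\ge MR$.}
For $|s|\le R$ we have $\partial_s\Theta/\hbar=\ell z+O(\ell R)$. This has modulus at least $\ell|z|/2$, while the higher $s$-derivatives of $\Theta/\hbar$ are $O(\ell)$. Repeated integration by parts gives $|I|\le C_n(\ell R)^{-n}$ for every $n$. So $I$ has norm $O(\hbar^\infty)$ on this region.

For $t>0$ we have $|\sigma_t|\asymp\jb t$ and $|x-q_t|\asymp|\tau(x,E^*)-t|$. Treating the cases $t\le2\tau$ and $t>2\tau$ separately, we find $|x-q_t|\ge cR\sqrt\hbar\,\jb t$. Since
$$
|I_0|\le C\sqrt{\hbar/\jb t}\ \exp\{-c(x-q_t)^2/(\hbar\jb t^2)\},
$$
the norm of $I_0$ on this region is $O(\hbar^\infty)$ too.

\medskip\noindent\emph{Step 3: The region $|z|\le MR$.}
Here $t\asymp\ell\ge c$ and $|x-q_t|\asymp\sqrt\hbar\,t\,|z|$. The energy $\cE=E^*+\sqrt\hbar\,s_0$ exists, and $|s_0|\asymp|z|$. Let $L_0=L(x,\cE)\asymp t$. By Taylor's formula,
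$$
\Theta(E)=\Theta(\cE)-\tfrac12L_0\,(E-\cE)^2\,h(E),
$$
where $h(\cE)=1$, $h\ge c$, and each derivative of $h$ is bounded uniformly in $x$ and $t$. Use $v=(s-s_0)\sqrt h$ as the variable of integration. Then
$$
s=s_0+v+O(\sqrt\hbar\,v^2),\qquad\frac{ds}{dv}=1+O(\sqrt\hbar\,|v|),\qquad\frac{d^ns}{dv^n}=O(\sqrt\hbar)\quad(n\ge2).
$$
On the support of the integrand, $\sqrt\hbar\,v^2=O(\hbar^{1/4})$. Also $|v|\le C\jb{s_0}\jb{s_0+v}$. Therefore
$$
I=\sqrt\hbar\,e^{i\Theta(\cE)/\hbar}\int\Big(p(x,E^*)^{-1/2}\,e^{-\gamma(s_0+v)^2/2}+\mathcal B(v)\Big)\,e^{-iL_0v^2/2}\,dv,
$$
where $|\partial_v^n\mathcal B|\le C\sqrt\hbar\,\jb{s_0}^2e^{-c(s_0+v)^2}$ for $n\le3$. We claim that
\begin{equation}\label{Bbound}
\Big|\int\mathcal B\,e^{-iL_0v^2/2}\,dv\Big|\le C\,\hbar^{1/2}\,L_0^{-1/2}\,\jb{s_0}^{-1}.
\end{equation}
Van der Corput's lemma \cite[Chapter VIII]{Stein} bounds such an integral by $CL_0^{-1/2}\|\partial_v\mathcal B\|_1$. This settles $|s_0|\le2$. For $|s_0|>2$, split the integral with the cutoff $\zeta(2v/s_0)$. On the inner part, $|s_0+v|\ge|s_0|/2$, so the same lemma gives a bound with a factor $e^{-cs_0^2}$. On the outer part, $|v|\ge c|s_0|$, and three integrations by parts give $C\sqrt\hbar\,s_0^2\,(L_0|s_0|)^{-3}$. This proves (\ref{Bbound}).

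The Gaussian term in $I$ equals
\begin{equation}\label{lead}
e^{i\Theta(\cE)/\hbar}\,\sqrt{\frac{2\pi\hbar}{p(x,E^*)\,(\gamma+iL_0)}}\ \exp\Big\{-\frac{s_0^2}2\,\frac{i\gamma L_0}{\gamma+iL_0}\Big\}.
\end{equation}
For $L\ge c$, the function $i\gamma L/(\gamma+iL)$ is bounded, has real part at least $c$, and is Lipschitz in $\log L$. Apply the mean value theorem to both sides of
$$
\tau(x,E^*)-\tau(x,\cE)=\tau(x,E^*)-\tau(q_t,E^*),
$$
and use $|V'|\le C/t$ between $x$ and $q_t$. We find that $p(x,E^*)$, $L_0$ and $s_0$ equal
$$
p_t,\qquad L_t\qquad\text{and}\qquad\frac{x-q_t}{\sqrt\hbar\,p_tL_t},
$$
up to factors $1+O(\sqrt\hbar\,|z|)$. These substitutions change (\ref{lead}) by $O(\hbar\,t^{-1/2}e^{-cz^2})$. Because $i\gamma/(L_t\sigma_t)=i/L_t+1/\sigma_t$, they turn it into $e^{i\Phi/\hbar}I_0$. Altogether,
$$
|I-e^{i\Phi/\hbar}I_0|\le C\hbar\,t^{-1/2}\jb z^{-1}.
$$
The integral of the square of this over the region is $O(\hbar^{5/2})$. This proves (\ref{main}).

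\medskip\noindent\emph{Step 4: The size of the phase.}
We stay in the region of Step 3. We have $\partial_x\cE=1/(p(x,\cE)L(x,\cE))=O(1/t)$. Since $p(x)^2=p(y)^2+2(V(y)-V(x))$,
$$
p(x,\cE)^2L(x,\cE)=t+N(x,\cE),\qquad N(x,E)=2\int_b^x\frac{V(y)-V(x)}{p(y,E)^3}\,dy .
$$
Differentiating (\ref{Phi}), we get $\Phi=\partial_x\Phi=0$ at $x=q_t$, and
\begin{equation}\label{Phixx}
\partial_x^2\Phi=\frac1{t+N(x,\cE)}-\frac1{t+N(q_t,E^*)}+V'(x)\Big(\frac1{p(x,E^*)}-\frac1{p(x,\cE)}\Big).
\end{equation}
If $V'=O(x^{-2-\mu})$, then $\partial_EN=O(1)$ and $\partial_xN=-2V'L=O(1/t)$. So $|\partial_x^2\Phi|\le C|x-q_t|/t^3$, and $|\Phi|/\hbar\le C\sqrt\hbar\,|z|^3$. Hence $\|(e^{i\Phi/\hbar}-1)I_0\|_X\le C\hbar^{5/4}$.
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item[\bf i)] By Cauchy's estimate, the potentials of \cite{GHJ} satisfy the extra condition in the theorem. The half-line used there begins to the right of $x_1(E_0)\ge x_*$. So Corollary 2.6 of \cite{GHJ} holds with $\delta=1/2$, for all times, and without the condition $\nu>21/2$.
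\item[\bf ii)] Under the extra condition, let $k^*=p(\infty,E^*)$. Up to errors $O(t^{-\mu})$, we have $p_t=k^*$, $q_t=k^*t+c_1$, $p_t^2\sigma_t=c_2+it$, and $\int_b^xp\,dy=k^*x+c_3$ for $x\asymp t$. So $\chG$ differs from a freely moving Gaussian by a relative error $O(t^{-\mu}/\hbar)$. This gives a large time result like Theorem 2.4 of \cite{GHJ}, with $\delta=1/2$ and the explicit time $T_\hbar=\hbar^{-3/(2\mu)}$.
\end{enumerate}

Neither the rate nor the phase in Theorem \ref{gauss} is an artifact of the proof.

\begin{prop}\label{sharp}
In Theorem \ref{gauss}, let $P$ be independent of $\hbar$, with $P(E^*)\ne0$.
\begin{enumerate}
\item[(a)] Suppose $a_3=\frac{d^3}{dk^3}\alpha(V_++k^2/2)\ne0$ at $k^*=p(\infty,E^*)$. For each small $\hbar$ and all sufficiently large $t$, the function $1_{x>X}|\Psi(\cdot,t)|$ is at distance at least $c\,\hbar^{5/4}e^{-\alpha^*/\hbar}$ in $L^2(\R)$ from every function that is even about some point. In particular, no Gaussian improves the rate in (\ref{main}).
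\item[(b)] Suppose $V=V_++Z/x$ for large $x$, with $Z\ne0$. For each small $\hbar$ and all sufficiently large $t$, we have $\|\Psi-\chG\|_X\ge\|\chG\|_X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $u=\int_Ug\,e^{-itE/\hbar}w_+\,dE$, with $\hbar$ fixed. As $t\to\infty$,
$$
1_{kt>X}\,\sqrt t\,|u(kt,t)|\ \longrightarrow\ 1_{k>0}\,\sqrt{2\pi\hbar k}\ |g(V_++k^2/2)|\qquad\text{in }L^2(dk).
$$
For $g\in C_c^\infty$ this is the stationary phase formula, since $L\sim t/k^2$ at the stationary point. Lemma \ref{bessel} extends it to $g\in L^2(U)$. Take $g=QT$. Then $\|\Psi-u\|_X=O(\hbar^{7/4}e^{-\alpha^*/\hbar})$ by Proposition \ref{reduce}.

In the variable $s=(k-k^*)/\sqrt\hbar$, the limit is a multiple of
$$
F(s)=e^{-a_2s^2/2}\left(1+\sqrt\hbar\,(a_1s-a_3s^3/6)\right)+o(\sqrt\hbar)\qquad\text{in }L^2(ds),
$$
with $a_2>0$. The ratio of the norm of the limit to that of $F$ is $\asymp\hbar^{3/4}e^{-\alpha^*/\hbar}$. So it suffices to show that $\|F-F(2s_c-\cdot)\|_2\ge c\sqrt\hbar$ for every $s_c$. This is clear if $|s_c|\ge C\sqrt\hbar$ with $C$ large. Otherwise,
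$$
F(s)-F(2s_c-s)=2e^{-a_2s^2/2}\left((\sqrt\hbar\,a_1-a_2s_c)\,s-\sqrt\hbar\,a_3s^3/6\right)+o(\sqrt\hbar),
$$
and the term in $s$ cannot cancel the term in $s^3$.

(b) Now $\partial_EN=-6Z\,p(\infty,E)^{-5}\log x+O(1)$. Differentiating (\ref{Phixx}) gives $|\partial_x^3\Phi|\ge c\,t^{-3}\log t$ for large $t$ on the interval $|x-q_t|\le\hbar^{3/8}t$. Apply van der Corput's lemma in the variable $(x-q_t)/t$. It shows that the integral of $|\chG|^2e^{i\Phi/\hbar}$ over this interval tends to $0$ as $t\to\infty$. The rest of $\chG$ has relative norm $O(\hbar^\infty)$. So $\|e^{i\Phi/\hbar}\chG-\chG\|_X\ge\frac43\|\chG\|_X$ for large $t$, and the claim follows from (\ref{main}).
\end{proof}

\subsection{The Emergence of the Transmitted Wave Function}

We now look to the left of $x_*$, still assuming (\ref{nondeg}).

\begin{thm}\label{emerge}
\begin{enumerate}
\item[(a)] We have $x_1(E^*)<x_*<x_1(E_0)$, and $\cM(X)\subset[E_0,E^*]$ for all $X>0$. If $X<x_*$, every $E\in\cM(X)$ is evanescent at $X$, that is, $X<x_1(E)$. The set $\cM(x_*)$ consists of $E^*$ and at least one other energy, and all the others are evanescent at $x_*$.
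\item[(b)] Suppose $\liminf_{\hbar\to0}|P(E,\hbar)|>0$ for a dense set of $E$. Then for $0<X<x_*$,
$$
\lim_{\hbar\to0}\ \hbar\,\log\ \sup_{t\in\R}\|\Psi(\cdot,t)\|_X=-\beta(X)>-\alpha^* .
$$
So the wave on $(X,\infty)$ becomes exponentially larger than the tunneled wave, and (\ref{main}) fails.
\item[(c)] Let $X>0$, and suppose $\alpha_X''>0$ on $\cM(X)$. Put $F=\alpha_X(E)+iS(X,t,E)$ and $F''=\partial_E^2F$. Then $\cM(X)$ is finite and, uniformly for $t\in\R$,
$$
\Psi(X,t)=\sum_{E\in\cM(X)}\frac{P(E,\hbar)}{\sqrt{p(X,E)}}\,\sqrt{\frac{2\pi\hbar}{F''}}\
\exp\Big\{-\frac F\hbar-\frac{S'(X,t,E)^2}{2\hbar F''}\Big\}+O\big(\hbar\,e^{-\beta(X)/\hbar}\big).
$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) Since $\alpha'(E_0)=K'(E_0)/2<0$, we have $E^*>E_0$. For $X=x_1(E^*)$ and small $\eps>0$,
$$
\alpha_X(E^*-\eps)=\alpha(E^*-\eps)-\int_X^{x_1(E^*-\eps)}|p(y,E^*-\eps)|\,dy\le\alpha^*+C\eps^2-c\,\eps^{3/2}<\alpha^* .
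$$
By continuity of $\beta$, this gives $x_*>x_1(E^*)$.

Next let $X$ be slightly less than $x_1(E_0)$. An energy $E\ge E_0$ with $x_1(E)>X$ is close to $E_0$, so $\alpha_X(E)$ is close to $\alpha(E_0)>\alpha^*$. For the other energies $E\ge E_0$, we have $\alpha_X=\alpha$. Hence $x_*<x_1(E_0)$.

The difference $\alpha-\alpha_X=\int_X^\infty\Im p\,dy$ is non-increasing in $E$. So $\alpha_X(E)>\alpha_X(E^*)$ for $E>E^*$, and $\cM(X)\subset[E_0,E^*]$. If $E\in\cM(X)$ and $X\ge x_1(E)$, then $\alpha(E)=\beta(X)\le\alpha^*$, which forces $E=E^*$ and $X\ge x_*$. Finally, $E^*\in\cM(x_*)$ because $\beta(x_*)=\alpha^*$. A limit of points of $\cM(X)$ as $X\uparrow x_*$ lies in $\cM(x_*)$ and satisfies $x_1(E)\ge x_*$, so it differs from $E^*$.

(b) The upper bound follows from Lemmas \ref{loc} and \ref{flux}. For the lower bound, choose $E'$ in the dense set and close to $\cM(X)$, so that $X<x_1(E')$. Let $\varphi\in C_c^\infty(-1,1)$ have integral $1$. We can write $\varphi((E-E')/\hbar^2)=\int\phi_\hbar(t)e^{-itE/\hbar}dt$, with $\|\phi_\hbar\|_1$ independent of $\hbar$. Thus
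$$
\Big\|\int\varphi\Big(\frac{E-E'}{\hbar^2}\Big)\,Q\,\psi\,dE\Big\|_X=\Big\|\int\phi_\hbar(t)\,\Psi(\cdot,t)\,dt\Big\|_X\le C\sup_t\|\Psi(\cdot,t)\|_X .
$$
For $X\le x\le X+\hbar$ and $|E-E'|\le\hbar^2$, formula (\ref{psireg}) shows that $Q\psi$ equals its value at $E'$ times $1+O(\hbar)$. So the left side is at least $c\,\hbar^{5/2}e^{-\alpha_X(E')/\hbar}$. Now let $E'$ approach $\cM(X)$.

(c) By (a) and (\ref{xstar}), $X\ne x_1(E)$ for $E\in\cM(X)$. So $\alpha_X$ is $C^3$ near $\cM(X)$, and its minimizers are isolated. By Lemma \ref{loc} and the Cauchy--Schwarz inequality, only a small neighborhood of $\cM(X)$ contributes. Near each minimizer $\bar E$, insert (\ref{psireg}), freeze $Pp^{-1/2}$, and expand $F$ to second order. The third derivative of $F$ does not depend on $t$. So the integrand changes by $O(\hbar^{1/2}e^{-\beta(X)/\hbar}e^{-c(E-\bar E)^2/\hbar})$, uniformly in $t$. What remains is a Gaussian integral.
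\end{proof}

An evanescent term in (c) peaks at $t=-(\rho+J)'(E)$. This is the time at which the incoming classical particle of energy $E$ reaches the barrier. At $x_*$ these pulses have the same exponential size as the tunneled Gaussian, which dominates from there on. The dominant energy never equals $V(X)$, so no Airy function appears at leading order. Note that (b) concerns estimates that are uniform in time. It does not rule out seeing the Gaussian to the left of $x_*$ at particular times for particular data.

\subsection{Transmission at the Top of the Barrier}

We now consider case (B). As $E\uparrow V_0$, we have $K(E)/2=(\pi/\omega)(V_0-E)(1+o(1))$. So if $\alpha$ is minimal at $V_0$, then $0\le G'(V_0)\le\pi/\omega$. We assume that these inequalities are strict:
\begin{equation}\label{corner}
\cM=\{V_0\},\qquad\vartheta:=\tfrac\pi2-\omega\,G'(V_0)\in\left(-\tfrac\pi2,\tfrac\pi2\right).
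\end{equation}
Let $p_0=p(\cdot,V_0)$, and fix any $a<0$. For $x>0$, define
\begin{align*}
S_0(x)&=S_-(a,V_0)+\int_a^xp_0\,dy,\\
\cT(x)&=\partial_ES_-(a,V_0)+\lim_{\eps\downarrow0}\Big(\int_a^{-\eps}\frac{dy}{p_0}+\int_\eps^x\frac{dy}{p_0}+\frac2\omega\log\eps\Big).
\end{align*}
The function $\cT$ is a renormalized travel time. We write $E=V_0+\hbar\omega\lambda$ and put
$$
T_{\rm top}(\lambda)=\frac{\Gamma(\frac12-i\lambda)\,e^{\pi\lambda/2}}{\sqrt{2\pi}}\
\exp\Big\{\frac{iS_0(b)}\hbar+i\lambda\Big(\omega\cT(b)+\log\frac{2\omega}\hbar\Big)\Big\}.
$$
Its modulus is given by $|T_{\rm top}|^2=(1+e^{-2\pi\lambda})^{-1}$.

\begin{lem}\label{weber}
For $E$ near $V_0$, we have $|T(E)-T_{\rm top}(\lambda)|\le\hbar^{1/5}e^{C\jb\lambda}$.
\end{lem}

\begin{proof}
Both coefficients have modulus at most $1$. So we may assume $\jb\lambda\le\eps\log(1/\hbar)$ with $\eps$ small. Let $y=x\sqrt{\omega/\hbar}$ and $R=\hbar^{-1/10}$. For $|y|\le R$, equation (\ref{stat}) becomes
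$$
u''+\big(y^2+2\lambda+O(\sqrt\hbar\,|y|^3)\big)\,u=0 .
$$
We compare it with Weber's equation $u''+(y^2+2\lambda)u=0$, measuring Cauchy data by $\jb y|u|^2+\jb y^{-1}|u'|^2$. The transfer matrices of Weber's equation between any two points are $O(e^{C\jb\lambda})$. This follows from Gronwall's inequality for $|y|\le2\jb\lambda^{1/2}$ and from Lemma \ref{LG} outside. By Duhamel's formula, the transfer matrices of the two equations from $R$ to $-R$ differ by $O(e^{C\jb\lambda}\sqrt\hbar\,R^3)=O(e^{C\jb\lambda}\hbar^{1/5})$.

For $|y|\ge R$, Lemma \ref{LG} applies to both equations with relative error $O(R^{-2})=O(\hbar^{1/5})$. There we have $p=p_0+\hbar\omega\lambda/p_0+O(\hbar^2\lambda^2p_0^{-3})$ and $p_0=\omega|x|+O(x^2)$. So, up to errors $O(\jb\lambda^2\hbar^{1/5})$,
$$
\frac{S_-(x,E)}\hbar=\phi_--\Omega\quad\text{at }y=-R,\qquad\frac1\hbar\int_b^xp\,dx'=\Omega-\phi_+\quad\text{at }y=R .
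$$
Here $\Omega=y^2/2+\lambda\log|y|$, and the constants $\phi_\pm$ satisfy
$$
\phi_-+\phi_+=S_0(b)/\hbar+\lambda\big(\omega\cT(b)+\log(\omega/\hbar)\big).
$$
The amplitudes $p^{-1/2}$ agree with $(\hbar\omega)^{-1/4}|y|^{-1/2}$ to the same relative accuracy, and so do the Cauchy data of the corresponding waves. Hence
$$
1/T=e^{-i(\phi_-+\phi_+)}/T_W+O(e^{C\jb\lambda}\hbar^{1/5}),
$$
where $T_W$ is the transmission coefficient of Weber's equation from $|y|^{-1/2}e^{-i\Omega}$ at $-\infty$ to $y^{-1/2}e^{i\Omega}$ at $+\infty$.

This classical coefficient can be read off from the solution
$$
e^{iy^2/2}\int_0^\infty s^{-1/2-i\lambda}\,e^{i(s^2+2ys)}\,ds .
$$
As $y\to+\infty$, the endpoint $s=0$ gives $\Gamma(\frac12-i\lambda)e^{i\pi/4+\pi\lambda/2}\,2^{-1/2+i\lambda}\,y^{-1/2}e^{i\Omega}$. As $y\to-\infty$, the endpoint gives the reflected wave, and the stationary point $s=|y|$ gives the incoming wave $\sqrt\pi\,e^{i\pi/4}|y|^{-1/2}e^{-i\Omega}$. Thus $e^{i(\phi_-+\phi_+)}T_W=T_{\rm top}$. Multiplying the estimate for $1/T$ by $TT_{\rm top}$ finishes the proof.
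\end{proof}

Define
\begin{gather*}
g_{\rm top}=P(V_0,\hbar)\,e^{-(\alpha^*+iJ(V_0))/\hbar}\,e^{-\omega\lambda(G'(V_0)+iJ'(V_0))}\,T_{\rm top}(\lambda),\\
\xi(x,t)=\frac{2\omega}\hbar\,\exp\big\{\omega\,(\cT(x)-J'(V_0)-t)-i\vartheta\big\},\\
\chT(x,t)=\sqrt{2\pi}\,\hbar\omega\,\frac{P(V_0,\hbar)}{\sqrt{p_0(x)}}\ e^{-\alpha^*/\hbar}\ e^{i(S_0(x)-J(V_0)-V_0t)/\hbar}\ \xi^{1/2}\,e^{-\xi}.
\end{gather*}

\begin{thm}\label{top}
Assume i), (B), (C1)--(C3) and (\ref{corner}). For every $X>x_*$ there is $\delta>0$ such that, for all $t\in\R$,
\begin{align}
\Big\|\Psi(\cdot,t)-\int_Ug_{\rm top}\,e^{-itE/\hbar}\,w_+\,dE\Big\|_X&\le C\,\hbar^{1+\delta}\,e^{-\alpha^*/\hbar},\label{top1}\\
\|\Psi(\cdot,t)-\chT(\cdot,t)\|_X&\le C\,(\hbar^\delta+\hbar|t|)\,\hbar\,e^{-\alpha^*/\hbar}.\label{top2}
\end{align}
\end{thm}

\begin{proof}
Take $U$ small. By (\ref{corner}) and the last claim of Lemma \ref{reg}, both $|QT|$ and $|g_{\rm top}|$ are at most $Ce^{-\alpha^*/\hbar}e^{-c|\lambda|}$ on $U$. For $|\lambda|\le\eps\log(1/\hbar)$, Taylor's formula and Lemma \ref{weber} give $|QT-g_{\rm top}|\le C\hbar^{1/5-C\eps}e^{-\alpha^*/\hbar}$. With $\eps$ small, it follows that
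$$
\|QT-g_{\rm top}\|_{L^2(U)}\le C\hbar^{1/2+\delta}e^{-\alpha^*/\hbar}
$$
for some $\delta\in(0,1/4)$. Proposition \ref{reduce} now gives (\ref{top1}).

By Lemma \ref{bessel}, we may insert the cutoff $\zeta(\hbar^{1/10}\lambda)$ in the integral in (\ref{top1}). This integral is then a constant of size $O(\hbar\,e^{-\alpha^*/\hbar})$, times $e^{i(S_0(x)-V_0t)/\hbar}$, times
\begin{equation}\label{mellin}
p_0^{-1/2}\int\zeta(\hbar^{1/10}\lambda)\ \Gamma(\tfrac12-i\lambda)\ \xi^{i\lambda}\ \mathcal A(x,\lambda)\,d\lambda,
\end{equation}
where
$$
\mathcal A=\Big(\frac{p_0}p\Big)^{1/2}\exp\Big\{\frac i\hbar\int_b^x\Big(p-p_0-\frac{\hbar\omega\lambda}{p_0}\Big)dy\Big\}.
$$
The function $\Gamma(\frac12-i\lambda)e^{\vartheta\lambda}$ and its derivative decay exponentially. We replace $\mathcal A$ by $1$ and estimate the error. Let $Y=M(|t|+\hbar^{-1/2})$, with $M$ large.

We have $|\mathcal A(X,\lambda)-1|+|\partial_x\mathcal A|\le C\hbar\jb\lambda^2$. Apply Minkowski's inequality as in Lemma \ref{bessel}, and Plancherel's theorem in the variable $\cT(x)$. This bounds the error in $L^2(X,Y)$ by $C\hbar Y$. For $x\ge Y$, the phase in (\ref{mellin}) has first $\lambda$-derivative at least $cx$ and second derivative $O(\hbar x)$, with or without $\mathcal A$. So both integrals are $O(1/x)$, and their norms on $(Y,\infty)$ are $O(\hbar^{1/4})$.

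Finally, we remove the cutoff by Plancherel's theorem. Mellin inversion gives
$$
\int\Gamma(\tfrac12-i\lambda)\,\xi^{i\lambda}\,d\lambda=2\pi\,\xi^{1/2}e^{-\xi}\qquad\text{for }|\arg\xi|<\pi/2,
$$
which produces $\chT$ and proves (\ref{top2}).
\end{proof}

In the variable $u=-\log|\xi|$, the measure $|\chT|^2dx$ is proportional to the Gumbel law $\exp\{-u-2\sin(\omega G'(V_0))\,e^{-u}\}\,du$. Its total mass on $x>0$ is
$$
\frac{\pi\omega\,|P(V_0,\hbar)|^2}{\sin(\omega G'(V_0))}\ \hbar^2\,e^{-2\alpha^*/\hbar}.
$$
So (\ref{top2}) gives the leading term for $|t|\ll1/\hbar$, and (\ref{top1}) gives it for all times. The packet has width of order $1$ rather than $\sqrt\hbar$, and its shape is not Gaussian. We do not claim that the exponent $\delta$ obtained here is optimal.

We finish with the wave packets of Hagedorn \cite{Hag}. Let $k=\sqrt{2(E-V_-)}$ be the incoming momentum. Fix a width $\Lambda>0$, a Hermite polynomial $H_j$, and a real polynomial $J$ in $k$. Up to normalization, the part of such a packet that comes from the left is given on all of $\Delta$ by
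\begin{equation}\label{hag}
G=\frac{(k-\eta)^2}{2\Lambda},\qquad P=k^{-1/2}\,\hbar^{j/2}\,H_j\Big(\frac{k-\eta}{\sqrt{\Lambda\hbar}}\Big).
\end{equation}
Conditions (C1)--(C3) hold whenever $E_0=V_-+\eta^2/2$ is regular and $\eta>0$.

\begin{cor}\label{dich}
Assume i) and (B), and let $Q$ be given by (\ref{hag}). For almost every $\eta>0$ with $\max V_\pm<E_0<V_0$, either (\ref{nondeg}) or (\ref{corner}) holds. So the transmitted wave is given by Theorem \ref{gauss} or by Theorem \ref{top}, and $P$ has a non-zero limit at the dominant energy. The second alternative holds for every $\eta$ with $E_0$ close enough to $V_0$.
\end{cor}

\begin{proof}
Let $k_0=\sqrt{2(V_0-V_-)}$. The minimizers of $\alpha$ have $k\in(\eta,k_0]$, and there $P\to k^{-1/2}(2(k-\eta)/\sqrt\Lambda)^j\ne0$. The function $\alpha^*-\eta^2/(2\Lambda)$ is a minimum of affine functions of $\eta$ with distinct slopes $-k/\Lambda$. It is therefore concave, and the minimizer is unique except for countably many $\eta$.

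A minimizer $k<k_0$ solves $\eta=k+\Lambda\,\partial_kK/2$. It is non-degenerate unless $\eta$ is a critical value of the right side, and the critical values form a null set by Sard's theorem. If the minimizer is $k_0$, then $0<G'(V_0)\le\pi/\omega$, with equality for at most one $\eta$.

For $E_0$ near $V_0$ and $E_0\le E\le V_0$, we have $K(E)\ge c(V_0-E)$ and $G(V_0)-G(E)\le C(k_0-\eta)(V_0-E)$. So (\ref{corner}) holds when $k_0-\eta$ is small.
\end{proof}

For example, the Eckart barrier $V=k_0^2/(2\cosh^2x)$ has $K=2\pi(k_0-k)$ for $k\le k_0$. The transmitted wave is Gaussian, with asymptotic momentum $\eta+\pi\Lambda$, if $\eta+\pi\Lambda<k_0$. It has the Gumbel profile if $\eta<k_0<\eta+\pi\Lambda$. For the exceptional values of $\eta$ in Corollary \ref{dich}, Proposition \ref{reduce} still applies, but we have not reduced the integral to a closed form.

\begin{thebibliography}{99}

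\bibitem{BJT} V.~Betz, A.~Joye and S.~Teufel, Emergence of exponentially small reflected waves, \emph{Asymptot. Anal.} {\bf 64} (2009); arXiv:0804.3717.

\bibitem{CSST} O.~Costin, W.~Schlag, W.~Staubach and S.~Tanveer, Semiclassical analysis of low and zero energy scattering for one dimensional Schr\"odinger operators with inverse square potentials, \emph{J. Funct. Anal.} {\bf 255} (2008); arXiv:0804.2282.

\bibitem{GHJ} V.~Gradinaru, G.~A.~Hagedorn and A.~Joye, Exponentially accurate semiclassical tunneling wave functions in one dimension, arXiv:1003.3280 (2010).

\bibitem{GHJ2} V.~Gradinaru, G.~A.~Hagedorn and A.~Joye, Tunneling dynamics and spawning with adaptive semiclassical wave packets, \emph{J. Chem. Phys.} {\bf 132} (2010), 184108.

\bibitem{Hag} G.~A.~Hagedorn, Raising and lowering operators for semiclassical wave packets, \emph{Ann. Phys.} {\bf 269} (1998), 77--104.

\bibitem{HJ} G.~A.~Hagedorn and A.~Joye, Determination of non-adiabatic scattering wave functions in a Born--Oppenheimer model, \emph{Ann. Henri Poincar\'e} {\bf 6} (2005), 937--990.

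\bibitem{JM} A.~Joye and M.~Marx, Semiclassical determination of exponentially small intermode transitions for $1+1$ spacetime scattering systems, \emph{Comm. Pure Appl. Math.} {\bf 60} (2007), 1189--1237.

\bibitem{Kato} T.~Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} {\bf 162} (1966), 258--279.

\bibitem{LP} D.~G.~Levkov and A.~G.~Panin, Long quantum transition times due to unstable semiclassical dynamics, arXiv:0903.3916 (2009).

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Ramond} T.~Ramond, Semiclassical study of quantum scattering on the line, \emph{Comm. Math. Phys.} {\bf 177} (1996), 221--254.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Yafaev} D.~R.~Yafaev, Passage through a potential barrier and multiple wells, arXiv:1611.04107 (2016).

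\end{thebibliography}

\end{document}
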